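\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Res}{\operatorname{Res}}

\title[Non-linear bi-algebraic subvarieties]{Non-linear bi-algebraic subvarieties of strata: all dimensions and infinitely many primitive examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\small {\bfseries Abstract.} Klingler and Lerer conjectured that the bi-algebraic subvarieties of strata of Abelian differentials are linear. Deroin and Matheus found counterexamples of dimensions one and two, in genera $7$ and $10$, and left the higher dimensions open.

We construct a primitive non-linear bi-algebraic threefold and an infinite series of primitive non-linear bi-algebraic curves. Unlike the earlier examples, they lie in no linear subvariety with finite monodromy. The smallest linear subvarieties containing our curves have unbounded dimension. We also obtain, by coverings, non-linear examples of each dimension $1\le k\le 2g-23$ in each genus $g\ge 13$.\par}
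\end{quote}

\section{Introduction}

A projectivised stratum $\mathcal H(\kappa)$ of holomorphic Abelian differentials is a quasi-projective orbifold. It also carries an atlas of transcendental charts, given by the relative periods. Following Klingler and Lerer \cite{KL}, a closed irreducible algebraic subvariety is called \emph{bi-algebraic} if it is algebraic in these charts as well, and \emph{linear} if it is projectively linear in them. Klingler and Lerer conjectured that the two notions agree. They proved this for curves in genus two, for curves satisfying their condition $(\star)$, and for subvarieties of isoperiodic leaves. Bakker and Tsimerman \cite{BT} established the Ax--Lindemann theorem in this setting, and Benirschke \cite{Be} studied the meromorphic strata of genus zero.

Deroin and Matheus \cite{DeMa} disproved the conjecture with a curve in $\mathcal H(12)$ and with curves and surfaces in $\mathcal H(18)$. They pointed out that they knew no example of dimension three or more. All their examples lie in two linear subvarieties, of dimensions $2$ and $3$, on which the periods have finite monodromy, so that \emph{every} algebraic subvariety is bi-algebraic. One could therefore hope that, up to coverings, the conjecture fails only inside a short list of linear subvarieties of this kind. We give higher-dimensional examples and show that this hope is unfounded.

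A subvariety $W$ is \emph{primitive} if its very general member is not the pull-back of an Abelian differential by a map of degree at least two. A linear subvariety $M\supset W$ is the \emph{linear hull} of $W$ if every linear subvariety containing $W$ contains $M$. We say that $W$ has \emph{finite monodromy} if the monodromy acts through a finite group on the span of the absolute cohomology classes of its members. Curves given by equations are always compactified and normalised.

\begin{theorem}\label{t:threefold}
Let $F_i=s^4+2s-t_i(2s^3+1)$, where $t_1,t_2,t_3\in\C$ are distinct and $t_i^3\neq1$. The closure of the family
\begin{equation}\label{e:threefold}
C_t:\ y^6=F_1F_2F_3,\qquad \omega_t=F_2F_3\,\frac{ds}{y^5},
\end{equation}
is a primitive non-linear bi-algebraic threefold in the stratum $\mathcal H(6^8)$ of genus $25$. Its absolute periods describe an algebraic hypersurface of $\PP^4$ which is not a hyperplane. Its linear hull has dimension $9$.
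\end{theorem}

\begin{theorem}\label{t:curves}
For each odd integer $n\geq3$, the closure of the family
\begin{equation}\label{e:curves}
C_t:\ y^{4n}=s^{n(n-2)}(s^n-1)^{n-2}(s^n-t)^{n+2},\qquad
\omega_t=\frac{(s-1)\,y\,ds}{s(s^n-1)(s^n-t)},
\end{equation}
where $t\in\C\setminus\{0,1\}$, is a primitive non-linear bi-algebraic curve in a stratum of genus $4n^2-2n+1$. Its linear hull has dimension $2n-1$.
\end{theorem}

\begin{remark}
In both theorems the hull is a whole stratum of $d$-differentials on the sphere, with $d=6$ and $d=4n$ respectively. It follows that none of these subvarieties lies in a linear subvariety with finite monodromy (Remark \ref{r:infinite}).
\end{remark}

If primitivity is not required, a simpler construction reaches all dimensions.

\begin{theorem}\label{t:all}
For every $g\geq13$ and every $1\leq k\leq 2g-23$, some stratum of genus $g$ contains a non-linear bi-algebraic subvariety of dimension $k$. For $k=2g-23$ one can take the principal stratum. The stratum $\mathcal H(12,4)$ of genus $9$ also contains a non-linear bi-algebraic curve.
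\end{theorem}

All our examples have finite monodromy, and any subvariety with finite monodromy has dimension at most $2g-3$ (Remark \ref{r:bound}). Within this class, the range in Theorem \ref{t:all} is thus optimal up to an additive constant. We do not know whether primitive examples exist in every dimension; Remark \ref{r:five} provides them up to dimension five. We have no example in genus $g\leq6$ or $g=8,11,12$.

As in \cite{DeMa}, bi-algebraicity comes from finite monodromy in the cohomology of cyclic covers, following McMullen \cite{McM}. The difference is that the eigenspace containing $\omega_t$ in \eqref{e:threefold} and \eqref{e:curves} is indefinite, and only a small part of it has finite monodromy. The idea of adding eigenforms of an Abelian cover so as to control the zeros, used in \eqref{e:curves}, comes from the work of Bouw and M\"oller \cite{BM} on Teichm\"uller curves. The pencil of quartics in \eqref{e:threefold} is known in complex dynamics because its members have constant cross-ratio, see \cite[\S4]{Fi}. Coverings are a standard source of subvarieties of strata, and they appear in the bi-algebraic context in \cite[\S8]{Be}.

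Sections \ref{s:eigen}--\ref{s:GM} contain the Hodge-theoretic tools. The three theorems are proved in Sections \ref{s:threefold}, \ref{s:curves} and \ref{s:all}.

\section{Eigenforms on cyclic covers}\label{s:eigen}

Let $\theta=(\theta_1,\dots,\theta_m)$ be positive rational numbers with $\sum(1-\theta_i)=2$ and least common denominator $d>1$. Given distinct points $p_1,\dots,p_m\in\PP^1$, the form
\begin{equation}\label{e:form}
\omega=\prod_{p_i\neq\infty}(s-p_i)^{\theta_i-1}\,ds
\end{equation}
is single-valued and holomorphic on a connected cyclic cover $C\to\PP^1$ of degree $d$. It vanishes to order $d_i\theta_i-1$ at each of the $d/d_i$ points above $p_i$, where $d_i$ is the denominator of $\theta_i$, and nowhere else. We call $\theta_i$ the \emph{angle} at $p_i$, and we always assume that $C$ has genus at least two.

Let $\zeta=e^{2\pi\mathrm i/d}$, let $\sigma$ be the deck transformation with $\sigma^*\omega=\zeta\omega$, and put
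\[H=\ker(\sigma^*-\zeta)\subset H^1(C,\C).\]
The Hermitian form $\mathrm i\int\alpha\wedge\overline\beta$ is positive on $H^{1,0}$ and negative on $H^{0,1}$. Let $\epsilon_i$ be the fractional part of $\theta_i$, let $|\epsilon|=\sum\epsilon_i$, and let $\nu$ be the number of branch points, that is, of indices with $\epsilon_i\ne0$. The next two lemmas are classical.

\begin{lemma}\label{l:forms}
With products taken over the finite branch points, and $U$ a polynomial,
\begin{align*}
H^{1,0}&=\Big\{U(s)\prod(s-p_i)^{\epsilon_i-1}ds:\ \deg U\leq \nu-|\epsilon|-2\Big\},\\
\overline{H^{0,1}}&=\Big\{U(s)\prod(s-p_i)^{-\epsilon_i}ds:\ \deg U\leq |\epsilon|-2\Big\}.
\end{align*}
In particular, $H$ has signature $(\nu-|\epsilon|-1,\ |\epsilon|-1)$.
\end{lemma}

\begin{proof}
A meromorphic eigenform for $\zeta^{\pm1}$ has the displayed shape with $U$ rational. A form behaving like $z^{\lambda-1}dz$ in a local coordinate $z$ of $\PP^1$ is holomorphic above $z=0$ exactly when $\lambda>0$. At the finite points this says that $U$ is a polynomial, and at infinity it gives the bound on the degree.
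\end{proof}

\begin{lemma}\label{l:periods}
Let $\Sigma\subset C$ be the preimage of $\{p_1,\dots,p_m\}$.
\begin{enumerate}
\item The class of $\omega$ gives local biholomorphisms from $\mathcal M_{0,m}$ to $\PP H^1(C,\Sigma;\C)_\zeta$.
\item The map $H^1(C,\Sigma;\C)_\zeta\to H$ is onto. It is bijective if no $\theta_i$ is an integer.
\item If $\Sigma'\subset\Sigma$ contains the zeros of $\omega$ and meets every free $\sigma$-orbit in $\Sigma$, then $H^1(C,\Sigma;\C)_\zeta\to H^1(C,\Sigma';\C)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is the existence of period coordinates for $d$-differentials, see \cite{V}, \cite[\S2]{BCGGM} and, for non-integral angles, \cite[\S3]{DM}. For the rest, use the exact sequence $0\to\C^\Sigma/\C\to H^1(C,\Sigma;\C)\to H^1(C,\C)\to0$. The kernel in (2) consists of the functions $f$ on $\Sigma$ with $f\circ\sigma=\zeta f$. They are supported on the free orbits, which lie above the points of integral angle. If such an $f$ is constant on $\Sigma'$, the constant is $0$, because the zeros of $\omega$ form a non-empty invariant set. Hence $f=0$.
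\end{proof}

Suppose that no $\theta_i$ is an integer. Then the period coordinates of $(C,\omega)$ in its stratum are obtained from the class of $\omega$ in $H$ by a locally constant injective linear map. The closure $M(\theta)$ of the set of all forms \eqref{e:form} is therefore a linear subvariety of dimension $m-3$. Here and below we use that, by analytic continuation, linearity and bi-algebraicity of an irreducible subvariety can be tested on one local branch.

\section{Criteria for finite monodromy}\label{s:finite}

Consider an algebraic family of forms \eqref{e:form} over a smooth connected quasi-projective base $B$. Let $W$ be the closure of its image in the stratum. The spaces $H$ form a flat bundle for the Gauss--Manin connection $\nabla$. The \emph{flat span} $T\subset H$ is the smallest flat subbundle containing the section $\omega$. In a flat trivialisation over any small open set, it is the span of the classes $\omega_b$.

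If $T$ has finite monodromy, then $T\subset H^{1,0}$. Indeed, on a finite cover of $B$ it lies in the monodromy invariants, whose Hodge decomposition is constant by the theorem of the fixed part. Item (1) below is the principle used in \cite{McM} and \cite{DeMa}.

\begin{proposition}\label{p:criterion}
Assume that $T$ has finite monodromy.
\begin{enumerate}
\item The absolute periods of $\omega$ are algebraic functions on $B$.
\item If no $\theta_i$ is an integer, then $W$ is bi-algebraic, and it is linear if and only if $\dim W=\operatorname{rank}T-1$.
\item If, for each $b$, the ratios of forms in $T_b$ generate $\C(s)$, then $W$ is primitive.
\end{enumerate}
\end{proposition}

\begin{proof}
The Gauss--Manin connection has regular singularities, so its single-valued flat sections on a finite \'etale cover of $B$ are algebraic \cite{D1}. Hence the coordinates of $\omega$ in a flat frame of $T$ are algebraic functions, which is (1). The local image of $B$ in $\PP T$ thus lies in an algebraic variety of the same dimension. It also spans $\PP T$, so (2) follows from Lemma \ref{l:periods}.

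There are countably many rational subspaces of $H^1(C_b,\C)$. So, for very general $b$, any rational subspace containing $\omega_b$ contains $T_b$. If such an $\omega_b$ is pulled back by $\varphi:C_b\to C'$, then $T_b\subset\varphi^*H^1(C',\C)\cap H^{1,0}(C_b)=\varphi^*H^{1,0}(C')$. Therefore $s$ and $\omega_b/ds$ are pulled back from $C'$. These functions generate the function field of $C_b$, so $\deg\varphi=1$.
\end{proof}

We shall check finiteness in two ways. The first is the argument of \cite{McM}. Braces denote fractional parts.

\begin{lemma}\label{l:definite}
If $\sum_i\{a\epsilon_i\}\in\{1,\nu-1\}$ for every integer $a$ prime to $d$, then $H$ has finite monodromy.
\end{lemma}

\begin{proof}
By Lemma \ref{l:forms}, all Galois conjugates of $H$ are definite. Their sum is defined over $\mathbb Q$, so its monodromy preserves both a norm and a lattice.
\end{proof}

\begin{lemma}\label{l:lorentz}
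Suppose that $d=6$, that $\dim H^{0,1}=1$, and that the monodromy group $\Gamma$ of $H$ contains an element $u\neq1$ with $(u-1)^2=0$. Then every flat subbundle $T\subset H^{1,0}$ has finite monodromy.
\end{lemma}

\begin{proof}
We work in one fibre. The space $H$, the group $\Gamma$ and the orthogonality relation are defined over the imaginary quadratic field $K=\mathbb Q(\zeta)$. Choose a $K$-rational vector $\delta\neq0$ in the image of $u-1$. It is isotropic, and it is orthogonal to all vectors fixed by $u$. On $T$, the map $u$ is both unitary and unipotent, hence trivial. So $T\perp\delta$, and $T$ lies in the $\Gamma$-invariant, $K$-rational subspace $S=(\Gamma\delta)^\perp$.

Since $H$ has only one negative direction, the form is positive semi-definite on $\delta^\perp\supset S$. The quotient $S/(S\cap S^\perp)$ is therefore positive definite. It contains an invariant lattice, the image of $S\cap H^1(C,\mathbb Z[\zeta])$, so $\Gamma$ acts on it through a finite group. Finally, $T$ is positive definite and so injects into this quotient.
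\end{proof}

\begin{remark}\label{r:bound}
Let $W$ be any subvariety of a stratum of genus $g\ge2$ with finite monodromy, and let $r$ be the rank of its flat span $T\subset H^{1,0}(C)$. Since $\nabla T\subset H^{1,0}(C)$, the Kodaira--Spencer classes of $W$ annihilate the quadratic differentials $\alpha\beta$ with $\alpha\in T$ and $\beta\in H^{1,0}(C)$. Orders of vanishing at a point show that these span at least $g+r-1$ dimensions. So the image of $W$ in $\mathcal M_g$ has dimension at most $2g-2-r$. The general fibre has dimension at most $r-1$, whence $\dim W\leq2g-3$.
\end{remark}

\section{The Gauss--Manin connection and linear hulls}\label{s:GM}

Recall that $\nabla$ is computed by differentiating forms at constant $s$. The resulting eigenforms may have poles at ramification points, but by symmetry they have no residues there. We begin with a classical fact about the hypergeometric equation.

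\begin{lemma}\label{l:hyper}
Let $a,b,c\in\mathbb Q$ with $a,b,c,a+b+c\notin\mathbb Z$. Consider the cyclic covers of the $x$-line defined by $Y=x^a(x-1)^b(x-t)^c$, for $t\in\C\setminus\{0,1\}$. The rank two eigenspace with the character of $Y$ has irreducible monodromy. Its eigenvalues around $t=0$ are $1$ and $e^{-2\pi\mathrm i(a+c)}$.
\end{lemma}

\begin{proof}
By the usual reduction of poles, the eigenspace is spanned by the classes $e_p$ of $Y\,dx/(x-p)$, $p=0,1,t$, subject to $ae_0+be_1+ce_t=0$. Differentiation gives
\[\nabla_te_0=\frac{(a+c)e_0+be_1}{t},\qquad \nabla_te_1=\frac{ae_0+(b+c)e_1}{t-1}.\]
The residues at $0,1,\infty$ have eigenvalues $\{0,a+c\}$, $\{0,b+c\}$ and $\{-c,-a-b-c\}$. A flat line subbundle would select one number from each pair, with integral sum. But the eight possible sums are $\pm a,\pm b,\pm c,\pm(a+b+c)$.
\end{proof}

For the rest of this section, no $\theta_i$ is an integer. Let $\mathcal C$ be the space of configurations $(p_1,\dots,p_m)$ of distinct points of $\C$; we also allow the variant where $p_m$ is fixed at $\infty$.

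\begin{lemma}\label{l:residue}
Let $v=\sum\dot p_i\,\partial/\partial p_i$ be tangent to $\mathcal C$. If $\alpha$ is a holomorphic section of $H^{1,0}$ and $\beta\in\overline{H^{0,1}}$, then, up to a universal sign,
\[\int_C\nabla_v\alpha\wedge\beta=2\pi\mathrm i\,d\sum_i\dot p_i\Res_{p_i}\frac{\alpha\beta}{ds}.\]
\end{lemma}

\begin{proof}
By Lemma \ref{l:forms}, the form $\partial\alpha/\partial p_i$ has poles only above $p_i$. There it differs by a holomorphic form from the differential of the function $-\alpha/ds$. Now apply the bilinear relation between differentials of the first and second kind.
\end{proof}

The next proposition is our tool for computing linear hulls. Compare M\"oller's Hodge-theoretic study of linear manifolds \cite{Mo}.

\begin{proposition}\label{p:hull}
Let $B\subset\mathcal C$ be a smooth connected subvariety with flat span $T$, and let $L$ be a linear subvariety of the stratum containing the image of $B$. Then there is a smooth connected variety $Z$, immersed in $\mathcal C$ and containing a non-empty analytic open subset $B^\circ$ of $B$, together with an orthogonal decomposition $H|_Z=V\oplus N$, such that:
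\begin{enumerate}
\item $V$ and $N$ are flat, and each is the sum of its $(1,0)$ and $(0,1)$ parts;
\item $T\subset V$ over $B^\circ$, and the tangent spaces of $Z$ are $\{v:\nabla_v\omega\in V\}$;
\item if $N=0$, then $L\supset M(\theta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The local period maps $\mathcal C\to\PP H$ are submersions by Lemma \ref{l:periods}. The preimage of $L$ in $\mathcal C$ is algebraic, and each of its local branches is the preimage of a linear subspace under such a submersion. Choose a branch containing an open piece of $B$, and let $Z$ be the normalisation of the corresponding irreducible component. Then $Z$ is smooth and immersed, and the linear subspaces defining its branches form the flat span $V$ of $\omega$ over $Z$. With $N=V^\perp$, this gives (2) and (3).

By Deligne's semisimplicity theorem \cite[Prop. 1.13]{D2}, we have $H|_Z=\bigoplus S_j\otimes M_j$ as complex variations of Hodge structure, where the $S_j$ are irreducible and pairwise non-isomorphic as local systems, and the $M_j$ are constant. Only two Hodge types occur in $H$. So if $S_j$ has two types, then $M_j$ has one, and we put $M'_j=M_j$. If $S_j$ has one type, then the $(1,0)$ part of $S_j\otimes M_j$ is $S_j\otimes M_j'$, with $M_j'$ of one type. The flat bundle $\bigoplus S_j\otimes M_j'$ contains $\omega$, hence $V$. Thus $V=\bigoplus S_j\otimes M_j''$ with $M_j''\subset M_j'$, and $V$ is the sum of its Hodge components. The Hermitian form is then non-degenerate on $V$, and (1) follows.
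\end{proof}

\begin{remark}\label{r:infinite}
The flat span of $M(\theta)$ is $H$. If $H^{0,1}\neq0$, as will be the case in Sections \ref{s:threefold} and \ref{s:curves}, it does not consist of holomorphic forms. Then no subvariety containing $M(\theta)$ has finite monodromy.
\end{remark}

\section{Proof of Theorem \ref{t:threefold}}\label{s:threefold}

Put $P=s^4+2s$ and $Q=2s^3+1$, so that $F_i=P-t_iQ$. We have $P'Q-PQ'=2(s^3-1)^2$, and the critical values of $P/Q$ are the cube roots of unity. Hence $F_1F_2F_3$ has twelve simple roots. The angles of $\omega=\omega_t$ are $1/6$ at the roots of $F_1$ and $7/6$ at the other eight. So the stratum is $\mathcal H(6^8)$, and $\dim M(\theta)=9$.

Write $[R]$ for the class of $R(s)\,ds/y^5$. By Lemma \ref{l:forms}, the map $U\mapsto[U]$ identifies the polynomials of degree at most $8$ with $H^{1,0}$, and $\overline{H^{0,1}}$ is spanned by $ds/y$. Let
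\[\Pi=\langle P,Q\rangle,\qquad E=\langle P,Q,s^2\rangle,\qquad T=\Pi E\subset H^{1,0},\]
where a product of spaces means the span of the products. A basis of $T$ is
\begin{gather*}
P^2=s^8+4s^5+4s^2,\qquad PQ=2s^7+5s^4+2s,\qquad Q^2=4s^6+4s^3+1,\\
s^2P=s^6+2s^3,\qquad s^2Q=2s^5+s^2.
\end{gather*}
The coefficients of $s^7$ and $s^4$ show that
\begin{equation}\label{e:s4}
s^4\notin T.
\end{equation}

\begin{proposition}\label{p:flat}
The bundle $T$ is the flat span of $\omega$, and the period map $t\mapsto\omega_t\in\PP T$ is an immersion.
\end{proposition}

\begin{proof}
For $f\in\langle1,s^2\rangle$, put $D_fF=fF'-2f'F$. Direct computation gives
\begin{equation}\label{e:D}
D_1F_i=2Q-6t_is^2,\qquad D_{s^2}F_i=2t_iP-6s^2=2t_iF_i+2t_i^2Q-6s^2.
\end{equation}
Since $t_i^3\neq1$, it follows that
\begin{equation}\label{e:E}
E=\langle F_i,\ D_1F_i,\ D_{s^2}F_i\rangle.
\end{equation}
Moreover,
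\[6\,d\Big(\frac{fy}{F_1}\Big)=\Big(-5\frac{D_fF_1}{F_1}+\frac{D_fF_2}{F_2}+\frac{D_fF_3}{F_3}\Big)F_2F_3\frac{ds}{y^5},\]
so that
\begin{equation}\label{e:exact}
5\,[F_2F_3\,D_fF_1/F_1]=[F_3\,D_fF_2+F_2\,D_fF_3]\in T.
\end{equation}
By \eqref{e:E}, we get $[F_2F_3e/F_1]\in T$ for all $e\in E$.

The derivative in the direction of $t_i$ is $\nabla_i[R]=[\partial_{t_i}R+\frac56QR/F_i]$. Since $\Pi^2=F_1\Pi\oplus\C F_2F_3$, every $U\in T$ satisfies $QU\in\Pi^2E=F_1T+F_2F_3E$. Hence $\nabla_1$ preserves $T$. By symmetry, $T$ is flat.

Next, $\omega=[F_2F_3]$, $\nabla_2\omega=-\frac16[QF_3]$ and $\nabla_3\omega=-\frac16[QF_2]$ form a basis of $\Pi^2$. For $f=1-t_1s^2$, formula \eqref{e:D} gives
\[D_fF_1=2(1-t_1^3)Q-2t_1^2F_1,\qquad D_fF_i\equiv6(t_1-t_i)s^2\pmod\Pi.\]
Put $A_1=(t_2-t_3)F_1$, $A_2=(t_3-t_1)F_2$ and $A_3=(t_1-t_2)F_3$. From \eqref{e:exact} and symmetry we obtain, modulo $\Pi^2$,
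\[\nabla_1[F_2F_3]\equiv\frac{[s^2(A_3-A_2)]}{2(1-t_1^3)},\qquad
\nabla_2[F_1F_3]\equiv\frac{[s^2(A_1-A_3)]}{2(1-t_2^3)}.\]
The only linear relation among the $A_i$ is $A_1+A_2+A_3=0$, so these two classes form a basis of $T/\Pi^2$. Thus the flat span is all of $T$, and $\omega,\nabla_1\omega,\nabla_2\omega,\nabla_3\omega$ are independent.
\end{proof}

\begin{proposition}
The bundle $T$ has finite monodromy.
\end{proposition}

\begin{proof}
Consider the loop $t=(1+r^3,1-r^3,0)$, where $r$ runs along a small circle around $0$. Since $P-Q=(s-1)^3(s+1)$, six branch points have the form $1+cr+O(r^2)$ with $c^3=\pm3/2$. Two others have the form $-1\pm r^3/8+O(r^6)$, and the last four are fixed. The resulting braid is a full twist of the first six points times three full twists of the next two.

Let $\gamma$ and $\gamma'$ be circles surrounding these two clusters. A power $u$ of the monodromy is a product of Dehn twists, all of the same sign, about all components of the preimages of $\gamma$ and $\gamma'$. By the Picard--Lefschetz formula, $(u-1)^2=0$ on $H^1(C_t,\C)$, and the image of $u-1$ is spanned by the classes of these components.

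The preimage of $\gamma$ consists of six curves, permuted cyclically by $\sigma$, which cut $C_t$ into two connected pieces. Their classes span the regular representation of $\mathbb Z/6$ modulo the trivial one, and this contains the eigenvalue $\zeta$. Hence $u\neq1$ on $H$, and Lemma \ref{l:lorentz} applies.
\end{proof}

The map $s\mapsto(P:Q:s^2)$ is birational onto its image, because $s=0$ is the only preimage of $(0:1:0)$ and $P'(0)\neq0$. Proposition \ref{p:criterion} now shows that \eqref{e:threefold} defines a primitive non-linear bi-algebraic threefold, whose periods span $\PP T=\PP^4$.

It remains to find the linear hull. Write $F=F_1$ and $G=F_2F_3$. We keep the letters $F,G$ for the monic quartic and octic attached to nearby points of $\mathcal C$, so that $\omega=F^{-5/6}G^{1/6}ds=[G]$. The formula
\[\langle U_1,U_2\rangle_G=\sum_{G(p)=0}\frac{U_1(p)U_2(p)}{F(p)G'(p)^2}\]
defines a non-degenerate symmetric form on the eight-dimensional space $H^{1,0}/\C G$. Let $v$ be the tangent vector to $\mathcal C$ which fixes $F$ and changes $G$ by a polynomial $\dot G$ of degree at most $7$. The roots of $G$ move with speed $\dot p=-\dot G(p)/G'(p)$. Differentiation and Lemma \ref{l:residue} give, for any section $U$ of $H^{1,0}$,
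\begin{equation}\label{e:pairing}
\nabla_v\omega=\tfrac16[\dot G],\qquad\quad \nabla_v[U]\in H^{1,0}\iff\langle U,\dot G\rangle_G=0.
\end{equation}

\begin{lemma}\label{l:isotropic}
The subspace $T/\C G$ is its own orthogonal for $\langle\cdot,\cdot\rangle_G$.
\end{lemma}

\begin{proof}
Its dimension is four, so it suffices to show that it is isotropic. We have $T=F_2E+F_3E$, and clearly $F_2E$ is orthogonal to $F_3E$. By symmetry and \eqref{e:E}, it remains to pair $F_3e$ with $F_3D_fF_2$, for $e\in\{Q,s^2\}$ and $f\in\{1,s^2\}$. At a root of $F_2$ we have $D_fF_2=fF_2'$ and $F_1=(t_2-t_1)Q$. Therefore
\[(t_2-t_1)\,\langle F_3e,F_3D_fF_2\rangle_G=\sum_{F_2=0}\Res\frac{ef\,ds}{QF_2}=-\sum_{Q=0}\Res\frac{ef\,ds}{QF_2},\]
as there is no pole at infinity. This vanishes for $e=Q$. For $e=s^2$, the last sum is $\sum_{2s^3=-1}f(s)/(9s)$, which vanishes too.
\end{proof}

Let $L$ be a linear subvariety containing our threefold. After ordering the twelve roots, we apply Proposition \ref{p:hull} and fix a base point in $B^\circ$. As $H^{0,1}$ has rank one, either $V$ or $N$ is contained in $H^{1,0}$ throughout $Z$.

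\emph{The case $V\subset H^{1,0}$ is impossible.} Suppose it occurs. By \eqref{e:pairing} and Lemma \ref{l:periods}(1), each tangent space of $Z$ is then the direct sum of the infinitesimal M\"obius transformations and of the vectors fixing $F$ with $\dot G\in V$. So the map recording the roots of $F$ has constant rank three on $Z$. Its fibre $X$ through the base point is a manifold of monic octics, and $V=\C G\oplus T_GX$ at each point $G\in X$. In particular $\dim X\geq4$.

Since $V$ is flat, \eqref{e:pairing} shows that the quadratic form $\langle\dot G,\dot G\rangle_G=\sum\dot p_j^2/F(p_j)$ vanishes on $X$. In the local coordinates $w_j=\int^{p_j}ds/\sqrt F$, $1\le j\le8$, this is the constant form $\sum dw_j^2$. Hence $\dim X=4$, each tangent space of $X$ is its own orthogonal, and $V=T$ at the base point.

For a local parametrisation $w$ of $X$, the expression $\partial_a\partial_bw\cdot\partial_cw$ is symmetric in $a,b$. It is antisymmetric in $b,c$, because $\partial_bw\cdot\partial_cw=0$. So it vanishes. The second derivatives of $w$ are thus tangent to $X$, and $X$ is locally an affine subspace in the coordinates $w_j$. Its tangent space at the base point is $F_3\langle Q,s^2\rangle\oplus F_2\langle Q,s^2\rangle$. The first summand moves only the roots of $F_2$, and the second only those of $F_3$. Consequently $X$ is locally a product. It therefore contains a family $G=F_{2,\lambda}F_{3,\mu}$ through the base point with $\partial_\lambda F_{2,\lambda}=\partial_\mu F_{3,\mu}=s^2$ at that point. There,
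\[\tfrac1{36}[s^4]=\nabla_\lambda\nabla_\mu\omega\in V=T,\]
contradicting \eqref{e:s4}.

Hence $N\subset H^{1,0}$. At the base point, all vectors fixing $F$ with $\dot G\in T$ are tangent to $Z$. Since $N$ is flat, \eqref{e:pairing} gives $\langle N,T\rangle_G=0$. By Lemma \ref{l:isotropic}, $N\subset T\subset V$, so $N=0$. Thus $L\supset M(\theta)$, and $M(\theta)$ is the linear hull. \qed

\section{Proof of Theorem \ref{t:curves}}\label{s:curves}

Put $b=\frac{n-2}{4n}$ and $c=\frac{n+2}{4n}$. These fractions are reduced, and
\[b+c=\tfrac12,\qquad c-b=\tfrac1n.\]
The form $\omega=\omega_t$ has angle $1+b$ at $s=1$, angle $b$ at the other $n$-th roots of unity, and angle $c$ at the $n$-th roots of $t$. Its angles at $0$ and $\infty$ are $(n-2)/4$ and $(5n-2)/4$. None of these $2n+2$ angles is an integer, and $\dim M(\theta)=2n-1$. On $C_t$, the form has order $5n-3$ at $n+1$ points, order $n+1$ at $n$ points, and order $n-3$ at $2n-1$ points. These orders add up to $8n^2-4n$, which gives the genus.

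The automorphism $(s,y)\mapsto(e^{2\pi\mathrm i/n}s,y)$ splits $H$ into flat bundles $H_0,\dots,H_{n-1}$ over $\C\setminus\{0,1\}$. With $x=s^n$, the bundle $H_j$ is the eigenspace of the cyclic cover of the $x$-line defined by
\[s^jy=x^{b+j/n}(x-1)^b(x-t)^c.\]
Since $4n(b+j/n)$ is odd, Lemma \ref{l:hyper} applies. It shows that \emph{the $H_j$ are irreducible of rank two and pairwise non-isomorphic}. Every flat subbundle of $H$ is therefore a sum of some of them.

The fractional parts $\epsilon_i$ at $x=0,1,t,\infty$ are $(b,b,c,c)$ for $H_0$ and $(c,b,c,b)$ for $H_1$. For odd $a$ we have $\{ab\}+\{ac\}\in\{\frac12,\frac32\}$. By Lemma \ref{l:definite}, both $H_0$ and $H_1$ have finite monodromy.

Let $\eta=\omega/(s-1)$. Then $\eta\in H_0$ and $s\eta\in H_1$ are non-zero holomorphic forms, and $\omega=s\eta-\eta$. So the flat span of $\omega$ is $T=H_0\oplus H_1$. It has rank four and finite monodromy, and $s$ is a ratio of two of its elements. By Proposition \ref{p:criterion}, the family \eqref{e:curves} defines a primitive non-linear bi-algebraic curve.

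Now let $L$ be a linear subvariety containing this curve. After choosing an $n$-th root of $t$, we apply Proposition \ref{p:hull} and work at points of $B^\circ$. Let $v$ be the tangent vector to $\mathcal C$ which moves only the point $s=1$, with unit speed. Then $\nabla_v\omega=-b\,\eta\in T\subset V$, so $v$ is tangent to $Z$. For $\alpha\in H^{1,0}$, let $\ell(\alpha)$ be the value of the rational function $\alpha/\eta$ at $s=1$.

We claim that $\ell$ vanishes on $N^{1,0}$. For the cover of the $s$-line we have $|\epsilon|>n/2>1$. So Lemma \ref{l:forms} provides $\beta\in\overline{H^{0,1}}$ with $\Res_1(\eta\beta/ds)\neq0$. Write $\beta=\beta_V+\beta_N$, with $\beta_V\in\overline{V^{0,1}}$ and $\beta_N\in\overline{N^{0,1}}$. Since $\eta\in V^{1,0}$ and $\nabla_v$ preserves $V$, Lemma \ref{l:residue} gives $\Res_1(\eta\beta_N/ds)=0$. Hence $\Res_1(\eta\beta_V/ds)\neq0$. Since $\nabla_v$ preserves $N$, the same lemma gives, for $\alpha\in N^{1,0}$,
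\[0=\Res_1(\alpha\beta_V/ds)=\ell(\alpha)\Res_1(\eta\beta_V/ds).\]
This proves the claim.

Consider the germs of flat sections $\xi$ of $H$ over $\C\setminus\{0,1\}$ for which the real-analytic function $t\mapsto\ell(\xi_t^{1,0})$ vanishes identically. By analytic continuation, they form a flat subbundle $N'$ on all of $\C\setminus\{0,1\}$. The claim and Proposition \ref{p:hull}(1) show that $N\subset N'$ over $B^\circ$.

For each $H_j$, the four fractional parts have sum less than $2+b+c$, hence at most $2$. By Lemma \ref{l:forms} with $U=1$, the bundle $H_j$ contains a holomorphic form on which $\ell$ does not vanish. So $N'$ contains no $H_j$, and $N'=0$. Thus $N=0$, and $M(\theta)$ is the linear hull. \qed

\section{Proof of Theorem \ref{t:all}}\label{s:all}

We start with genus $9$. For $t\neq0,1$, consider
\[y^4=(s^4-1)(s^4-t),\qquad \omega=(s-1)^3(s+1)\frac{ds}{y^3}=\big(-2s^3+(s^4-1)+2s\big)\frac{ds}{y^3}.\]
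The angles are $13/4$ at $1$, $5/4$ at $-1$, and $1/4$ at the six other branch points. So $\omega$ lies in $\mathcal H(12,4)$. As in Section \ref{s:curves}, let $H_j$ be the eigenspace attached to $s^jy$ over the line $x=s^4$. The three terms of $\omega$ lie in $H_0$, $H_1$ and $H_2$. The corresponding fractional parts at $x=0,1,t,\infty$ are
\[(0,\tfrac14,\tfrac14,\tfrac12),\qquad(\tfrac14,\tfrac14,\tfrac14,\tfrac14),\qquad(\tfrac12,\tfrac14,\tfrac14,0).\]
By Lemma \ref{l:definite}, these three bundles have finite monodromy. The flat span of $\omega$ maps onto the line bundle $H_0$ and onto $H_1$, which is irreducible of rank two by Lemma \ref{l:hyper}. So its rank is at least three, and Proposition \ref{p:criterion} yields a non-linear bi-algebraic curve.

Next we recall the effect of coverings. Let $\varphi:\widetilde C\to C$ be a connected branched cover, and let $\Sigma'$ consist of its branch values and the zeros of $\omega$. The zero set $\widetilde\Sigma$ of $\varphi^*\omega$ maps onto $\Sigma'$, so
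\[\varphi^*:H^1(C,\Sigma';\C)\longrightarrow H^1(\widetilde C,\widetilde\Sigma;\C)\]
is injective. If $(C,\Sigma',\omega)$ moves in an algebraic family, then $\varphi$ extends to an algebraic family after a finite \'etale base change. The period image of the new family is linearly isomorphic to that of the old one, taken relative to $\Sigma'$. For instance, take double covers of the genus $9$ family which are unramified, or ramified exactly at the two zeros. They settle the cases $(g,k)=(17,1)$ and $(18,1)$.

Let $(g,k)$ be any other pair in the statement. Put $j=\min(k-1,\,2g-26)$ and $i=k-1-j\in\{0,1,2\}$. Consider the angles
\[\theta=\big(\tfrac16,\tfrac16,\tfrac16,\tfrac16,\ \tfrac73-i,\ \underbrace{2,\dots,2}_{i},\ \underbrace{1,\dots,1}_{j}\big).\]
The curves $C$ are the genus $7$ curves $y^6=\text{quartic}$ used in \cite{DeMa}. The bundle $H$ has rank three, and it has finite monodromy by Lemma \ref{l:definite}. The set $\Sigma$ consists of six ramification points, $6i$ simple zeros, and $j$ free orbits of regular points.

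Fix a configuration, and a non-degenerate quadratic form $q$ on $H$ vanishing at the corresponding class $\omega$. By Proposition \ref{p:criterion}(1), the equation $q(\omega)=0$ locally defines a branch of an algebraic hypersurface of $\mathcal M_{0,5+i+j}$. This hypersurface has dimension $1+i+j=k$. By Lemma \ref{l:periods}, the image of the branch in $\PP H^1(C,\Sigma;\C)_\zeta$ is an open piece of a quadric of rank three. In view of Lemma \ref{l:periods}(3) and the previous paragraph, it suffices to find a connected cover of $C$ of genus $g$ whose branch values lie in $\Sigma$ and meet each of the $j$ regular orbits.

Let $r$ be the least integer with $r\geq j$ and $r\equiv2g-2\pmod{12}$. Then $r\le j+11$ and $r\leq2g-26$, so $2g-2=12e+r$ with $e\geq2$. We seek a cover of degree $e$ and total ramification $r$. Over a closed orientable surface of positive genus, any ramification profiles of degree $e$ with even total ramification are realised by a connected cover (\cite{Hu}, see also \cite{EKS}). We may use the $6j$ regular points and the six ramification points, and each of them can carry any ramification between $0$ and $e-1$. So the required cover exists provided that
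\[j\leq r\leq(6j+6)(e-1).\]
If $j\geq1$, this holds because $j+11\le6j+6$. If $j=0$, then $r\le10$, and it fails only for $e=2$ and $r\in\{8,10\}$. These are the cases $(17,1)$ and $(18,1)$ treated above.

Finally, if $k=2g-23$, then $i=2$, $e=2$ and $r=j$. The form $\omega$ has simple zeros, and the double cover is branched only at regular points. So the resulting subvariety lies in the principal stratum. \qed

\begin{remark}\label{r:five}
Take instead five angles $\frac16$, one angle $\frac{19}6-i$, and $i\leq3$ angles equal to $2$. The curves have genus $10$, and $H$ has rank four and finite monodromy. With no covering at all, the equation $q(\omega)=0$ now defines a non-linear bi-algebraic subvariety of dimension $2+i$. Its flat span is $H$, so it is primitive by Proposition \ref{p:criterion}(3). In contrast with Theorem \ref{t:threefold}, its absolute periods describe only a surface.
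\end{remark}

\end{document}
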